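\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{nota}{Notation}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Jap}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}

\begin{document}

\begin{abstract}
We prove a coercive estimate for the dissipation of the Fisher information along the space-homogeneous Boltzmann equation without cutoff. For very soft potentials, it bounds the Fisher information at positive times in terms of the mass, the temperature and one moment of the initial datum. No bound on the entropy, or on any Lebesgue norm, is needed. The bound is of order $t^{-1/s}$, which is optimal, unless the datum is concentrated on a line; it is of order $t^{-2/s}$ in every case. Consequently, every measure with finite moments, other than a Dirac mass, is the initial trace of a global smooth solution. This answers a question of Ji and extends the smoothing theory for measure data to very soft potentials.
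\end{abstract}

\title[Fisher information and smoothing of measures]{Dissipation of the Fisher information and smoothing of measures for the Boltzmann equation with very soft potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
We consider the space-homogeneous Boltzmann equation
\begin{equation}\label{eq:B}
\partial_t f=q(f),\qquad q(f)(v)=\int_{\R^3}\int_{S^2}\big(f(v')f(w')-f(v)f(w)\big)B\dd\sigma\dd w,
\end{equation}
where, with $r=|v-w|$,
\[
v'=\frac{v+w}2+\frac r2\sigma,\qquad w'=\frac{v+w}2-\frac r2\sigma,\qquad B=r^\gamma b(\cos\theta),\qquad \cos\theta=\frac{v-w}{r}\cdot\sigma .
\]
By symmetry, we may take $b$ supported in $\theta\le\pi/2$. We assume that $\theta^{2+2s}b(\cos\theta)$ is bounded above and below by positive constants on $(0,\pi/2]$, that it has a limit at $\theta=0$, and that
\begin{equation}\label{eq:range}
\tfrac12<s<1,\qquad -1<\gamma+2s<0 .
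\end{equation}
Inverse power laws have $\gamma=1-4s$, so \eqref{eq:range} contains all those with very soft potentials. We also assume the strict form of the condition of Imbert, Silvestre and Villani \cite{ISV},
\begin{equation}\label{eq:Lambda}
\gamma^2<4\Lambda_b ,
\end{equation}
where $\Lambda_b$ is recalled in Section 2.2. It is proved in \cite{ISV} that \eqref{eq:Lambda} holds for every $b$ if $|\gamma|<2$, and for every $\gamma$ in our range if $b$ is subordinate to the heat kernel of the sphere. For inverse power laws with $s\ge 3/4$, the condition is verified there numerically.

\begin{defn}[The Fisher information]
For a probability density $f$ on $\R^3$,
\[
i(f):=\int_{\R^3}\frac{|\nabla f|^2}{f}\dd v=4\int_{\R^3}|\nabla\sqrt f|^2\dd v .
\]
\end{defn}
Mass, momentum and energy are conserved by \eqref{eq:B}. After rescaling time, we always take the mass equal to one. We set
\[
M_j(f):=\int_{\R^3}\Jap v^jf\dd v,\qquad k:=\frac{2-\gamma}{s}.
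\]
For inverse power laws, $k=4+1/s<6$. A \emph{regular solution} is a strictly positive solution which is $C^1$ in time with values in the Schwartz space $\cS$.

Guillen and Silvestre \cite{GS} discovered that $i(f)$ decreases along the Landau equation, and \cite{ISV} proves the same for \eqref{eq:B}. Monotonicity gives no information when $i(f_0)=\infty$. For the Landau equation, Ji \cite{Ji} showed that $i(f)$ is dissipated at a superlinear rate. He deduced the existence of smooth solutions for data in $L^1_{2-\gamma}\cap L\log L$, and left the Boltzmann case open. Our first result settles that case. Instead of an entropy bound, it uses only the following geometric condition.

\begin{defn}
Let $0<\rho\le1\le R$. An \emph{$(R,\rho)$-triple} consists of three balls of radius $\rho$, contained in $B_R$, such that every line is at distance at least $\rho$ from one of them.
\end{defn}

\begin{thm}\label{thm:diss}
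Let $f$ be a regular solution of \eqref{eq:B}. Then $i(f)$ is nonincreasing. If $f(t)$ has mass at least $\nu(t)$ in each ball of an $(R,\rho)$-triple, then for a.e.\ $t$,
\begin{equation}\label{eq:diss}
-\partial_t i(f)\ \ge\ c\,\nu\,\frac{i(f)^{1+s}}{M_k(f)^s}-C\,i(f),
\end{equation}
where $c,C>0$ depend only on $B$, $R$ and $\rho$.
\end{thm}

Formally setting $s=1$ gives back the power $i(f)^2$ and the moment $2-\gamma$ of \cite{Ji}. It is important that \eqref{eq:diss} is linear in $\nu$. This lets us treat data for which one of the three balls is initially empty, such as two Dirac masses.

\begin{thm}\label{thm:decay}
Let $f$ be a regular solution on $[0,\infty)$ with $M_k(f_0)\le K$, and let $\vartheta>0$.
\begin{enumerate}
\item If $\iint|v-w|^2f_0(v)f_0(w)\dd v\dd w\ge\vartheta$, then $i(f(t))\le C(1+t^{-2/s})$ for all $t>0$.
\item If $\int\min\{1,\operatorname{dist}(v,L)^2\}f_0\dd v\ge\vartheta$ for every line $L$, then $i(f(t))\le C(1+t^{-1/s})$ for all $t>0$.
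\end{enumerate}
The constant $C$ depends only on $B$, $K$ and $\vartheta$.
\end{thm}

The hypothesis in (1) is a lower bound on the temperature, and it cannot be dropped because Maxwellians are stationary. The hypothesis in (2) follows from bounds on the energy and the entropy. The exponent $1/s$ is optimal even for bounded data; see Appendix \ref{app}.

Since these bounds do not see any regularity of $f_0$, they pass to measures.

\begin{thm}\label{thm:exist}
Let $\mu_0$ be a probability measure on $\R^3$ with $M_k(\mu_0)<\infty$, which is not a Dirac mass. Then \eqref{eq:B} has a global weak solution $f$ with initial datum $\mu_0$, in the sense of \eqref{eq:weak}, with the following properties.
\begin{enumerate}
\item It conserves mass, momentum and energy. It is a bounded function on $[\tau,T]\times\R^3$ whenever $0<\tau<T<\infty$.
\item $i(f(t))\le C(1+t^{-2/s})$ for all $t>0$. If $\mu_0$ is not concentrated on a line, then $i(f(t))\le C(1+t^{-1/s})$.
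\item If all moments of $\mu_0$ are finite, then $f\in C^\infty((0,\infty);\cS)$. In this case $f$ is a strictly positive classical solution for $t>0$, and $i(f)$ is nonincreasing.
\end{enumerate}
\end{thm}

A Dirac mass is an equilibrium, so it has to be excluded. A decay assumption is natural in (3), since slowly decaying data may gain only finite Sobolev regularity \cite{HJ}.

Villani \cite{Vi} constructed weak solutions for very soft potentials and data of finite entropy. Their integrability and partial regularity were studied in \cite{CS,GIS}. The global classical solutions of \cite{ISV} start from bounded data with pointwise decay, and uniqueness in critical Sobolev spaces is studied in \cite{DGJ}.

The expectation that \eqref{eq:B} smooths every measure except a Dirac mass is known as Villani's conjecture. Morimoto and Yang \cite{MY} proved it for Maxwell molecules. Hard and moderately soft potentials were treated by Fournier \cite{Fo} and by Morimoto, Wang and Yang \cite{MWY}, and Debye--Yukawa potentials in \cite{TW}. The smoothing results for soft potentials in these works need $\gamma+2s>0$. When $\gamma+2s<0$, the interaction of an atom with itself is stronger at small scales than the diffusion produced by the rest of the gas. Theorem \ref{thm:exist} gives smooth solutions in this supercritical regime. For the Landau equation with rough data, see also \cite{DGGL,Xu}.

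The overall scheme, from a dissipation inequality to an ODE and then to compactness, is that of \cite{Ji}. The lifting and the treatment of the radial commutator come from \cite{GS,ISV}. The observation that data on a line produce a coercivity growing linearly in time is due to \cite{MY}. Tabary \cite{Ta} has used the dissipation of the Fisher information for a different purpose, the propagation of chaos. The main new ingredient here is Proposition \ref{prop:coer}. Its proof restricts the dissipation to rays in the Carleman representation and integrates by parts along each ray, so it needs no regularity of the collision partners.

We do not prove uniqueness. Theorem \ref{thm:exist} concerns the solutions that we construct, and the possibility of a bifurcation at $t=0$, raised in \cite{Ji}, is not excluded. From any positive time on, the continuation is unique in the class of Fournier and Gu\'erin \cite{FG}. We do not claim that $k$ or the exponent $2/s$ is optimal.

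\begin{nota}
We write $\Jap v=(1+|v|^2)^{1/2}$ and $\norm h_{H^m_j}=\norm{\Jap v^jh}_{H^m}$, and similarly for $L^p_j$. For a function $G$ of $(v,w)$, we put $G'=G(v',w')$. An integral $\int B(\cdots)$ is taken with respect to $\dd\sigma\dd w\dd v$. When it is not absolutely convergent, the azimuth of $\sigma$ is integrated first.
\end{nota}

\section{Preliminaries}
\subsection{Lifting}
Let $F(v,w)=f(v)f(w)$. We use the orthonormal coordinates
\[
z=\frac{v+w}{\sqrt2},\qquad u=\frac{v-w}{\sqrt2}=\varrho n,\qquad \varrho\ge0,\quad n\in S^2 .
\]
A collision keeps $z$ and $\varrho$ fixed and replaces $n$ by $\sigma$. With $\alpha=r^\gamma$,
\[
q(f)=\int_{\R^3}\alpha\,\B F\dd w,\qquad \B F:=\int_{S^2}(F'-F)\,b\dd\sigma .
\]
The operator $\B$ is self-adjoint on each sphere $\{z,\varrho\text{ fixed}\}$, and $F$ is even in $n$.

For $\zeta=(\zeta_z,\zeta_u)\in\R^6$, define
\[
O_n\zeta:=(\zeta_z,\ n\cdot\zeta_u,\ n\times\zeta_u)\in\R^3\times\R\times\R^3 .
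\]
This is a linear isometry. We label the three components by the subscripts $z,\varrho,\perp$. We have $O_n\nabla=(\nabla_z,\partial_\varrho,\varrho^{-1}u\times\nabla_u)$. Since $\B$ commutes with rotations of $u$,
\begin{equation}\label{eq:comm}
O_n\nabla(\B F)=\B(O_n\nabla F).
\end{equation}
Given a vector field $\zeta$, put $Y=O_n\zeta$, so that $Y'=O_\sigma\zeta'$. From $|O_\sigma-O_n|\lesssim\theta$ we get
\begin{equation}\label{eq:frame}
|\zeta'-\zeta|\le|Y'-Y|+C\theta|\zeta| .
\end{equation}

\subsection{The inequality on the sphere}
Let $J=n\times\nabla_{S^2}$. The constant $\Lambda_b$ of \cite{ISV} is the largest one such that
\begin{equation}\label{eq:sphere}
\iint_{S^2\times S^2}G\,\big|(J\log G)'-J\log G\big|^2\,b\ \ge\ 2\Lambda_b\iint_{S^2\times S^2}\frac{(G'-G)^2}{G'+G}\,b
\end{equation}
for all smooth, positive, even $G$ on $S^2$. In \cite{ISV} the left side is written as $2\int G\,\Gamma^2_{\B,\Delta}(\log G,\log G)$, where $2\Gamma^2_{\B,\Delta}(g,g)=\B|\nabla g|^2-2\nabla g\cdot\nabla\B g$. The two forms agree because $|\nabla g|=|Jg|$ and $J$ commutes with $\B$.

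\subsection{Known results}
For a test function $\varphi$, set
\[
\A\varphi(v,w):=\int_{S^2}\big(\varphi(v')+\varphi(w')-\varphi(v)-\varphi(w)\big)B\dd\sigma .
\]
With $h=v'-v=w-w'$, we have
\begin{equation}\label{eq:h}
\Big|\int_{S^2} h\,b\dd\sigma\Big|\lesssim r,\qquad \int_{S^2}|h|^2b\dd\sigma\lesssim r^2 .
\end{equation}
Taylor's formula then gives $|\A\varphi|\lesssim r^{\gamma+2}\sup|\nabla^2\varphi|$, where the supremum is taken over the ball with diameter $[v,w]$.

A \emph{weak solution} with datum $\mu_0$ is a weakly continuous curve of probability measures such that $\iint r^{\gamma+2}F$ is locally integrable on $[0,\infty)$ and
\begin{equation}\label{eq:weak}
\int\varphi f(t)\dd v-\int\varphi\dd\mu_0=\frac12\int_0^t\iint F\,\A\varphi\dd w\dd v\dd t'\qquad\text{for all }\varphi\in C^2_b(\R^3).
\end{equation}

The cancellation lemma of \cite{ADVW} states that, for a constant $c_b>0$,
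\begin{equation}\label{eq:cancel}
\iint\big(g(v')-g(v)\big)B\dd\sigma\dd v=c_b\int|v-w|^\gamma g(v)\dd v .
\end{equation}

We use Carleman's change of variables in the form $v'=x$, $v=x+\tau e$, $w\in x+e^\perp$, with $\tau\in\R$ and $e\in S^2$. Then $r^2=\tau^2+|w-x|^2$ and $\sin(\theta/2)=|\tau|/r$, and
\begin{equation}\label{eq:carleman}
\dd\sigma\dd w\dd v=\frac{2|\tau|}{r}\dd A(w)\dd\tau\dd e\dd x ,
\end{equation}
where $\mathrm{d}A$ is the area measure on the plane $x+e^\perp$.

The Fisher information of a nonnegative Schwartz function is finite, and is bounded by a weighted $H^2$ norm \cite{TV}. The following three results are used only in Section 4 and in the appendix.

\begin{thm}[Theorems 1.6 and 2.1 of \cite{ISV}, based on \cite{HST}]\label{thm:ISV}
For every probability density $f_0\in\cS$, the equation \eqref{eq:B} has a global classical solution. It is regular for $t>0$, and $f(t)\to f_0$ in every $L^\infty_j$ as $t\to0$.
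\end{thm}

\begin{thm}[From \cite{Si}]\label{thm:Si}
Let $p>3/(3+\gamma+2s)$ and $k_1=1-3(\gamma+2s)/(2s)$. Suppose that the energy, the entropy and $\int\Jap v^{k_1}f^p\dd v$ of a regular solution are bounded on $[t_0,T]$. Then $f$ is bounded on $[t_1,T]\times\R^3$ for each $t_1>t_0$, in terms of these bounds and $t_1-t_0$.
\end{thm}

Let $Q(g,h)=\iint(g(w')h(v')-g(w)h(v))B\dd\sigma\dd w$, so that $q(f)=Q(f,f)$. Fix $s'\in(0,s)$ with $\gamma+2s'>-1$.

\begin{thm}[Proposition 2.1 of \cite{AMUXY} and Theorem 1.1 of \cite{He}]\label{thm:Q}
Let $g,h,\varphi\in\cS$. If $g$ is a probability density, then
\[
-\langle Q(g,h),h\rangle\ge c\norm h^2_{H^s_{\gamma/2}}-C\norm h^2_{H^{s'}_{\gamma/2}},
\]
where $c,C$ depend on bounds for $g$ in $L^1_2\cap L\log L\cap L^{3/(3+\gamma+2s')}_{|\gamma|}$. For $g$ of any sign,
\[
|\langle Q(g,h),\varphi\rangle|\lesssim\norm g_{L^2_4}\norm h_{H^s_2}\norm\varphi_{H^s_{\gamma/2}} .
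\]
\end{thm}

\section{A priori estimate for the dissipation of the Fisher information}
We first deduce Theorem \ref{thm:decay} from Theorem \ref{thm:diss}. Throughout, we write $i=i(f)$ and
\[
a:=\max\{0,-\gamma-2\}.
\]
By \eqref{eq:range}, $a<2s-1<s$.

\begin{lemma}\label{lem:basic}
A regular solution satisfies, for $j\ge2$,
\begin{gather}
\int|v-w|^{\gamma+2}f(w)\dd w\lesssim i^{a/2}+\Jap v+M_1,\label{eq:conv}\\
\Big|\frac{\mathrm d}{\mathrm dt}\int f\varphi\dd v\Big|\lesssim\norm{\nabla^2\varphi}_\infty\,(i^{a/2}+M_1),\qquad
\Big|\frac{\mathrm d}{\mathrm dt}M_j\Big|\le C_j(1+i^{a/2})M_j .\label{eq:mom}
\end{gather}
\end{lemma}
\begin{proof}
Since $\gamma<-1$, we have $r^{\gamma+2}\lesssim r^{-a}+\Jap v+\Jap w$. For any $\ell>0$, H\"older's inequality gives $f*|\cdot|^{-a}\lesssim\norm f_{L^3}\ell^{2-a}+\ell^{-a}$. Optimizing in $\ell$ and using the Sobolev inequality $\norm f_{L^3}\lesssim i$, we obtain \eqref{eq:conv}.

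The bounds \eqref{eq:mom} follow from \eqref{eq:conv} and the estimate on $\A\varphi$. For $\varphi=\Jap v^j$ we use $|\A\varphi|\lesssim r^{\gamma+2}(\Jap v^{j-2}+\Jap w^{j-2})$ and $M_{j-2}M_1\le M_{j-1}$.
\end{proof}

The next lemma says that a ball loses mass at a rate which is almost proportional to the mass that it contains.

\begin{lemma}\label{lem:gain}
Let $\psi\in C_c^\infty(\R^3)$ with $0\le\psi\le1$, let $p\ge3$ be an integer, and let $\varphi=\psi^p$. Then
\[
\A\varphi(v,w)\ge\mathbf 1_{\{v\notin\operatorname{supp}\psi\}}\int_{S^2}\varphi(v')B\dd\sigma-Cr^{\gamma+2}\big(\psi(v)^{p-2}+\psi(w)^{p-2}\big).
\]
\end{lemma}
\begin{proof}
By the convexity of $x\mapsto x^p$ and Taylor's formula for $\psi$, there is $C_0$ such that
\[
T(v,h):=\varphi(v+h)-\varphi(v)-\nabla\varphi(v)\cdot h+C_0\psi(v)^{p-1}|h|^2\ge0 .
\]
If $v\notin\operatorname{supp}\psi$, then $T(v,h)=\varphi(v+h)$. With $h=v'-v$, the bracket in the definition of $\A\varphi$ equals
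\[
T(v,h)+T(w,-h)+\big(\nabla\varphi(v)-\nabla\varphi(w)\big)\cdot h-C_0\big(\psi(v)^{p-1}+\psi(w)^{p-1}\big)|h|^2 .
\]
Moreover, $|\nabla\varphi(v)-\nabla\varphi(w)|\lesssim r\,(\psi(v)^{p-2}+\psi(w)^{p-2})$. Integrate in $\sigma$ and use \eqref{eq:h}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decay}]
All constants depend only on $B,K,\vartheta$. Suppose that $M_k\le2K$ on $[0,T]$, where $T\le1$. Then \eqref{eq:diss} gives $\partial_t(e^{sCt}i^{-s})\ge c\nu$ almost everywhere. The function $e^{sCt}i^{-s}$ is nondecreasing, so
\begin{equation}\label{eq:ode}
i(f(t))\le C\Big(\int_0^t\nu\Big)^{-1/s}\qquad\text{for }0<t\le T .
\end{equation}

We begin with (1). Since $k>2$, there are $d,R_0>0$ such that the set $\{|v|,|w|\le R_0,\ |v-w|\ge d\}$ has $f_0\otimes f_0$-measure bounded below. Let $(x_1,x_2)$ be any point of this set. Let $x_3$ be a post-collisional velocity $v'$ for the pair $(x_1,x_2)$, with $\theta=\pi/3$. The triangle $x_1x_2x_3$ has angles $\pi/6,\pi/3,\pi/2$. Hence the balls $B_\rho(x_j)$ form an $(R,\rho)$-triple, for some $R,\rho$ depending only on $d,R_0$.

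Next fix $\rho'\le\rho$, again depending only on $d,R_0$, with the following property. For $v\in B_{\rho'}(x_1)$ and $w\in B_{\rho'}(x_2)$, the set of $\sigma$ with $\theta\le\pi/2$ and $v'\in B_{\rho/2}(x_3)$ has measure bounded below. By a finite covering, we can now choose $(x_1,x_2)$ so that $f_0$ has mass at least some $m>0$ in each of $B_{\rho'/2}(x_1)$ and $B_{\rho'/2}(x_2)$.

Let $\psi_1,\psi_2,\psi_3$ be standard cutoff functions supported in $B_{\rho'}(x_1)$, $B_{\rho'}(x_2)$, $B_\rho(x_3)$, and equal to one on the balls of half the radius. Fix an integer $p\ge 3$ with $1-2/p>a/s$, and put
\[
y_1=\int f\psi_1,\qquad y_2=\int f\psi_2,\qquad y_3=\int f\psi_3^p .
\]
The balls of a triple are disjoint. Therefore Lemma \ref{lem:gain}, \eqref{eq:conv} and Jensen's inequality give
\begin{equation}\label{eq:y3}
\dot y_3\ge c_1y_1y_2-C\,(i^{a/2}+M_1)\,y_3^{1-2/p}.
\end{equation}

Set $c_0=\min\{m/2,\ c_1m^2/16\}$, and let $T_0\le1$ be chosen below. Let $T\le T_0$ be the largest time such that
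\begin{equation}\label{eq:boot}
M_k\le2K,\qquad y_1,y_2\ge m/2,\qquad y_3(t)\ge c_0t\qquad\text{on }[0,T].
\end{equation}
We have $T>0$ because $y_3(0)>0$. On $[0,T]$ we may take $\nu=c_0t$ in \eqref{eq:ode}, which gives
\[
i\le Ct^{-2/s},\qquad i^{a/2}\le Ct^{-a/s}.
\]
The last function is integrable at $t=0$. By \eqref{eq:mom}, the first two conditions in \eqref{eq:boot} are then strict on $[0,T]$, provided that $T_0$ is small.

At any time $t\in(0,T]$ at which $y_3\le2c_0t$, the inequality \eqref{eq:y3} yields
\[
\dot y_3\ge4c_0-Ct^{1-2/p-a/s}>2c_0,
\]
again if $T_0$ is small. Since $y_3(0)>0$, it follows that $y_3\ge2c_0t$ on $[0,T]$. Thus all conditions in \eqref{eq:boot} are strict at time $T$, and so $T=T_0$. This proves (1) for $t\le T_0$. For later times we use the monotonicity of $i$.

We turn to (2). Its hypothesis implies that of (1), so the preceding bounds are available. If $R_0$ is large, then for every line $L$, the datum has mass at least $\vartheta/4$ in the set $\{|x|\le R_0,\ \operatorname{dist}(x,L)^2\ge\vartheta/2\}$. Apply this to the line through $x_1$ and $x_2$ and use finite coverings as before. We obtain a new $(R,\rho)$-triple such that $f_0$ has mass bounded below in each of the three concentric balls of radius $\rho/2$.

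By \eqref{eq:mom} and (1), the integrals of $f$ against the corresponding cutoff functions change by at most $Ct^{1-a/s}$. Hence $\nu$ is bounded below on a fixed interval $[0,T_1]$. We conclude by \eqref{eq:ode} and monotonicity.
\end{proof}

It remains to prove Theorem \ref{thm:diss}. For a positive density $f$, define
\[
\D(f):=\int BF\,|Y'-Y|^2,\qquad Y=O_n\nabla\log F .
\]
We write $\D=\D_z+\D_\varrho+\D_\perp$ according to the components of $Y$.

The following proposition is a quantitative form of the computation in \cite{ISV}. We regularize the Fisher information in the proof, because $\nabla\log f$ need not have polynomial growth.

\begin{prop}\label{prop:D}
There is $c>0$, depending only on $\gamma$ and $\Lambda_b$, such that every regular solution satisfies
\[
i(f(t_2))+c\int_{t_1}^{t_2}\D(f)\dd t\le i(f(t_1))\qquad\text{for }t_1<t_2 .
\]
\end{prop}
\begin{proof}
For $\delta>0$, let
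\[
i_\delta=\int\frac{|\nabla f|^2}{f+\delta}\dd v,\qquad \eta=\frac{\nabla f}{f+\delta},\qquad \zeta=(\eta(v),\eta(w)),\qquad Y=O_n\zeta .
\]
Then $\eta$ is a Schwartz function. In the coordinates $(v,w)$,
\[
\nabla F=F\zeta+E,\qquad E=\delta\,\big(\eta(v)f(w),\ f(v)\eta(w)\big).
\]
We denote by $\D^\delta$ the quantity $\D$ formed with this $Y$.

We have $\partial_ti_\delta=\int q(f)(-2\operatorname{div}\eta-|\eta|^2)\dd v$. Symmetrizing in $(v,w)$ and integrating by parts,
\[
2\partial_ti_\delta=\iint\Big(2\zeta\cdot\nabla(\alpha\B F)-|\zeta|^2\alpha\B F\Big)\dd w\dd v .
\]
The integration by parts is legitimate: $\B F$ is Lipschitz, rapidly decaying and zero on the diagonal, and $\gamma>-3$.

Now use \eqref{eq:comm}, the relation $\partial_\varrho\alpha=\gamma\alpha/\varrho$, the self-adjointness of $\B$, and the identity $\B|Y|^2-2Y\cdot\B Y=\int|Y'-Y|^2b\dd\sigma$. This gives
\begin{equation}\label{eq:identity}
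2\partial_ti_\delta=-\D^\delta-\gamma\int\frac B\varrho(F'-F)(Y_\varrho'-Y_\varrho)+\mathcal E_\delta,\qquad
\mathcal E_\delta=2\int B\,O_nE\cdot(Y'-Y).
\end{equation}

Let $0<\eps<1$. By symmetry, the weight $F$ in $\D_\varrho^\delta$ may be replaced by $(F+F')/2$. Young's inequality therefore bounds the second term on the right of \eqref{eq:identity} by
\[
(1-\eps)\D^\delta_\varrho+\frac{\gamma^2}{2(1-\eps)}\cR,\qquad \cR:=\int\frac B{\varrho^2}\,\frac{(F'-F)^2}{F'+F}.
\]
The quantity $\cR$ does not depend on $\delta$. It is locally bounded in time, because $\int\theta^2b\dd\sigma<\infty$ implies
\[
\cR\le2\int\frac B{\varrho^2}\big(\sqrt{F'}-\sqrt F\big)^2\lesssim\iint\alpha|\nabla\sqrt F|^2\lesssim\norm{f*|\cdot|^\gamma}_\infty\, i(f).
\]

To estimate $\mathcal E_\delta$, write $O_n^TO_\sigma=\mathrm{Id}+N$. The matrix $N$ is smooth in $\sigma$ and vanishes at $\sigma=n$. Hence $|N|\lesssim\theta$ and $|\int Nb\dd\sigma|\lesssim1$. We have
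\[
\mathcal E_\delta=2\int BE\cdot(\zeta'-\zeta)+2\int BE\cdot N\zeta+2\int BE\cdot N(\zeta'-\zeta).
\]
By symmetry, convexity and \eqref{eq:cancel}, the first term equals
\[
4\delta\int Bf(w)\,\eta(v)\cdot\big(\eta(v')-\eta(v)\big)\le2\delta\int Bf(w)\big(|\eta(v')|^2-|\eta(v)|^2\big)=2c_b\int(f*|\cdot|^\gamma)\,\delta|\eta|^2\dd v .
\]
By \eqref{eq:frame} and Young's inequality, the other two terms add up to at most
\[
\frac\eps2\D^\delta+C_\eps\iint\alpha\Big(\frac{|E|^2}F+|E||\zeta|\Big)\dd w\dd v .
\]
As $\delta\to0$, the functions $\delta|\eta|^2$, $|E|^2/F$ and $|E||\zeta|$ tend to zero pointwise. The first is dominated by $|\nabla f|^2/f$, and the other two by $|\nabla F|^2/F$. Thus $\mathcal E_\delta\le\frac\eps2\D^\delta+o(1)$, where the remainder tends to zero in $L^1(t_1,t_2)$.

Integrate \eqref{eq:identity} in time and let $\delta\to0$. By Fatou's lemma,
\[
2i(f(t_2))+\int_{t_1}^{t_2}\Big[\Big(1-\frac\eps2\Big)(\D_z+\D_\perp)+\frac\eps2\D_\varrho\Big]\dd t\le2i(f(t_1))+\frac{\gamma^2}{2(1-\eps)}\int_{t_1}^{t_2}\cR\dd t .
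\]
In the limit, $Y_\perp=\varrho^{-1}J\log F$. Applying \eqref{eq:sphere} on each sphere gives $\D_\perp\ge2\Lambda_b\cR$. By \eqref{eq:Lambda}, we can choose $\eps$ so that $1-\frac\eps2>\frac{\gamma^2}{4\Lambda_b(1-\eps)}$, and the proposition follows.
\end{proof}

To bound $\D$ from below, we use a one-dimensional inequality. It says that, at scales below $\ell$, the logarithmic derivative of a function cannot be both large and nearly constant.

\begin{lemma}\label{lem:ray}
Let $h\in C^1([-\ell,\ell])$ be positive and let $\kappa\in\R$. Then
\[
\int_{-\ell}^{\ell}h\,\Big|\frac{\dot h}h-\kappa\Big|^2\dd\tau\ \ge\ \frac12\int_{-\ell/2}^{\ell/2}\frac{\dot h^2}h\dd\tau-\frac{16}{\ell^2}\int_{-\ell}^\ell h\dd\tau .
\]
\end{lemma}
\begin{proof}
Let $\chi=(1-\tau^2/\ell^2)^2$. Minimizing in $\kappa$, integrating by parts and using the Cauchy--Schwarz inequality,
\[
\int\chi h\Big|\frac{\dot h}h-\kappa\Big|^2\ge\int\chi\frac{\dot h^2}h-\frac{(\int\dot\chi h)^2}{\int\chi h}\ge\int\chi\frac{\dot h^2}h-\int\frac{\dot\chi^2}\chi h .
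\]
Finally, $\chi\le1$, $\dot\chi^2/\chi\le16/\ell^2$, and $\chi\ge1/2$ for $|\tau|\le\ell/2$.
\end{proof}

\begin{prop}\label{prop:coer}
Let $f\in\cS$ be a positive probability density with mass at least $\nu$ in each ball of an $(R,\rho)$-triple. Then
\[
\D(f)\ge c\,\nu\,M_k^{-s}\,i^{1+s}-C\,i,
\]
where $c,C$ depend only on $B,R,\rho$.
\end{prop}
\begin{proof}
Multiplying $f$ by a constant on each ball, we find a function $0\le g\le f$ which is supported in the triple and has mass exactly $\nu$ in each ball. Let $\eta=\nabla\log f$. By \eqref{eq:frame},
\begin{equation}\label{eq:G}
\mathcal G:=\int B\,\mathbf 1_{\{r\ge\rho/2\}}\,g(w)f(v)\,|\eta(v')-\eta(v)|^2\le2\D+Ci .
\end{equation}

We write $\mathcal G$ in the variables \eqref{eq:carleman} and keep only the region where $|w-x|\ge\rho/2$ and $|\tau|\le\rho/4$. In this region $\theta<\pi/2$, and $r\approx\Jap x$ for $w\in\operatorname{supp}g$. Hence the measure $B\dd\sigma\dd w\dd v$ is comparable to
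\[
\Jap x^{\gamma+1+2s}|\tau|^{-1-2s}\dd A(w)\dd\tau\dd e\dd x .
\]
Define
\[
P(x,e)=\int_{x+e^\perp}g(w)\mathbf 1_{\{|w-x|\ge\rho/2\}}\dd A(w),\qquad \ell(x)=\big(\lambda\Jap x^{2-\gamma-2s}\big)^{-1/(2s)} .
\]
Here $\lambda\ge\lambda_0$ is a parameter, and $\lambda_0$ is chosen so that $\ell\le\rho/4$.

The weight $P(x,e)$ may be very rough, but it does not depend on $\tau$. Keeping only the component of $\eta$ along $e$, we get
\[
\mathcal G\gtrsim\iint\frac{\Jap x^{\gamma+1+2s}}{\ell(x)^{1+2s}}P(x,e)\int_{|\tau|\le\ell(x)}f(x+\tau e)\,\big|e\cdot\eta(x+\tau e)-e\cdot\eta(x)\big|^2\dd\tau\dd e\dd x .
\]
Apply Lemma \ref{lem:ray} with $h(\tau)=f(x+\tau e)$ and $\kappa=e\cdot\eta(x)$. Then substitute $y=x+\tau e$, noting that $\Jap x\approx\Jap y$ and $\ell(x)\approx\ell(y)$. We obtain $\mathcal G\ge cJ_1-CJ_2$, where
\begin{align*}
J_1&=\int\frac{\Jap y^{\gamma+1+2s}}{\ell(y)^{1+2s}}f(y)\int_{|\tau|\le c\ell(y)}\int_{S^2}P(y-\tau e,e)\,|e\cdot\eta(y)|^2\dd e\dd\tau\dd y,\\
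J_2&=\int\frac{\Jap y^{\gamma+1+2s}}{\ell(y)^{3+2s}}f(y)\int_{|\tau|\le C\ell(y)}\int_{S^2}P(y-\tau e,e)\dd e\dd\tau\dd y .
\end{align*}

For any function $H$ on $S^2$, the coarea formula gives
\begin{equation}\label{eq:coarea}
\int_{S^2}P(y-\tau e,e)H(e)\dd e=\int_{|w-y|^2\ge\tau^2+\rho^2/4}\frac{2\pi\,g(w)}{|w-y|}\,\overline H(w)\dd w,
\end{equation}
where $\overline H(w)$ is the mean of $H$ over the circle $\{e:\ e\cdot(w-y)=-\tau\}$.

With $H=1$, the right side of \eqref{eq:coarea} is at most $C\nu/\Jap y$. Therefore
\[
J_2\lesssim\nu\int\Jap y^{\gamma+2s}\ell(y)^{-2-2s}f\dd y=\nu\lambda^{1+1/s}M_k .
\]

Now take $H=|e\cdot\xi|^2$ with $\xi\ne0$, and let $|\tau|\le\rho/4$. One ball of the triple is at distance at least $\rho$ from the line $y+\R\xi$. For $w$ in that ball, $|w-y|\ge\rho$ and
\[
\overline H(w)\ge\frac12\Big(1-\frac{\tau^2}{|w-y|^2}\Big)\frac{|\xi\times(w-y)|^2}{|w-y|^2}\gtrsim\frac{|\xi|^2}{\Jap y^2}.
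\]
So the right side of \eqref{eq:coarea} is at least $c\nu|\xi|^2\Jap y^{-3}$. Choosing $\xi=\eta(y)$,
\[
J_1\gtrsim\nu\int\Jap y^{\gamma+2s-2}\ell(y)^{-2s}f|\eta|^2\dd y=\nu\lambda\,i .
\]

Together with \eqref{eq:G}, these two bounds show that
\[
\D+Ci\ge\nu\big(c_2\lambda\,i-C_2\lambda^{1+1/s}M_k\big)\qquad\text{for every }\lambda\ge\lambda_0 .
\]
If $\lambda_*:=\big(c_2i/(2C_2M_k)\big)^s\ge\lambda_0$, the choice $\lambda=\lambda_*$ gives the result. Otherwise $\nu M_k^{-s}i^{1+s}\lesssim i$, and the result follows from $\D\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diss}]
Combine Propositions \ref{prop:D} and \ref{prop:coer}.
\end{proof}

\begin{remark}
The restriction \eqref{eq:range} was not used in the last two propositions. Theorem \ref{thm:diss} holds for all $0<s<1$ and $-3<\gamma<0$ satisfying \eqref{eq:Lambda}.
\end{remark}

\section{Global existence of smooth solutions for measure initial data}
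\begin{proof}[Proof of Theorem \ref{thm:exist}]
\textbf{Step 1: Approximation.}
Restrict $\mu_0$ to a large ball, normalize it, and convolve it with a narrow Gaussian. Solve \eqref{eq:B} with this datum by Theorem \ref{thm:ISV}, and shift time by a small amount. This produces regular solutions $f^n$ on $[0,\infty)$ such that $f^n(0)\to\mu_0$ weakly, and $M_j(f^n(0))\to M_j(\mu_0)$ whenever $M_j(\mu_0)<\infty$.

Since $\mu_0$ is not a Dirac mass, the hypothesis of Theorem \ref{thm:decay}(1) holds uniformly for large $n$. Suppose that $\mu_0$ is not concentrated on a line. Then $\inf_L\int\min\{1,\operatorname{dist}(v,L)^2\}\dd\mu_0>0$, by compactness of the set of lines meeting a fixed closed ball. The integrands are uniformly bounded and uniformly Lipschitz, so the hypothesis of Theorem \ref{thm:decay}(2) also holds uniformly for large $n$.

\textbf{Step 2: Uniform estimates.}
By Theorem \ref{thm:decay}, the bounds in part (2) of the statement hold for $f^n$, uniformly in $n$. In particular,
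\begin{equation}\label{eq:dom}
i(f^n(t))^{a/2}\le C(1+t^{-a/s}),
\end{equation}
and the right side is locally integrable on $[0,\infty)$. By \eqref{eq:mom}, each moment which is finite for $\mu_0$ is bounded on $[0,T]$, uniformly in $n$.

On $[\tau,T]$ with $\tau>0$, the $L^3$ norm is bounded, and hence so is the entropy. H\"older's inequality gives
\[
\int\Jap v^{3k/4}(f^n)^{3/2}\dd v\le M_k(f^n)^{3/4}\norm{f^n}_{L^3}^{3/4}.
\]
By \eqref{eq:range}, we have $3/2>3/(3+\gamma+2s)$ and $3k/4\ge k_1$. Thus Theorem \ref{thm:Si} bounds $f^n$ in $L^\infty([2\tau,T]\times\R^3)$.

\textbf{Step 3: Higher regularity estimates.}
In this step we assume that all moments of $\mu_0$ are finite. We work on $[\tau,T]$ and drop the index $n$; all constants are independent of $n$.

We have $\norm{\nabla f}_{L^{3/2}}\le\norm f_{L^3}^{1/2}i^{1/2}$, so $f$ is bounded in $W^{1,3/2}\subset H^{1/2}$. The $L^3$ bound and the moments show that $f$ is bounded in every $L^2_j$. By interpolation, it is bounded in every $H^{1/4}_j$.

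Fix an integer $m\ge1$ and set $Z=\norm f_{H^{m+s}_{\gamma/2}}$. Interpolating with $H^{1/4}_{j'}$ for a large $j'$, we get
\begin{equation}\label{eq:interp}
\norm f_{H^\beta_j}\lesssim Z^{\frac{\beta-1/4}{m+s-1/4}}\qquad\text{for all $j$ and all }\tfrac14<\beta<m+s .
\end{equation}

The operator $Q$ commutes with translations, so it obeys the Leibniz rule. Differentiate the equation up to $m$ times. Use the first estimate of Theorem \ref{thm:Q} for the terms in which no derivative falls on the first argument, and the second estimate for the others. This gives
\[
\frac{\mathrm d}{\mathrm dt}\norm f_{H^m}^2+cZ^2\le C\norm f^2_{H^{m+s'}}+CZ\sum_{l=1}^m\norm f_{H^l_4}\norm f_{H^{m-l+s}_2}.
\]
By \eqref{eq:interp}, each term on the right is bounded by a power of $Z$ strictly less than $2$. For the sum, this power is $1+\frac{m+s-1/2}{m+s-1/4}$. Using \eqref{eq:interp} once more, with $\beta=m$, we find $\eps>0$ such that
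\[
\frac{\mathrm d}{\mathrm dt}\norm f^2_{H^m}\le C-c\norm f_{H^m}^{2+2\eps}.
\]
Hence $\norm{f(t)}^2_{H^m}\le C\big(1+(t-\tau)^{-1/\eps}\big)$. Interpolating with the moments, we conclude that $f^n$ is bounded in $\cS$ on compact subsets of $(0,\infty)$.

\textbf{Step 4: Compactness and passing to the limit.}
For $\varphi\in C_b^2$, the bounds \eqref{eq:mom} and \eqref{eq:dom} show that the functions $t\mapsto\int f^n\varphi$ are uniformly H\"older continuous on $[0,T]$, with exponent $1-a/s$. The moment $M_k$ gives tightness. Along a subsequence, $f^n(t)$ therefore converges weakly, for every $t\ge0$, to a probability measure $f(t)$. The limit is weakly continuous in time, and $f(0)=\mu_0$.

For $t>0$, the functions $\sqrt{f^n(t)}$ are bounded in $H^1$, and $k>2$. So the convergence is strong in $L^1_2\cap L^2$. The conservation laws and the $L^\infty$ bound pass to the limit. So do the bounds on the Fisher information, by lower semicontinuity.

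We have $|\A\varphi|\lesssim r^{-a}\mathbf 1_{\{r\le1\}}+\Jap v+\Jap w$, and $|\cdot|^{-a}\mathbf 1_{B_1}\in L^2$. Consequently,
\[
\iint F^n\A\varphi\to\iint F\A\varphi\qquad\text{for each }t>0 .
\]
By \eqref{eq:conv} and \eqref{eq:dom}, these integrals, as well as $\iint r^{\gamma+2}F^n$, are bounded on $[0,T]$ by $C(1+t^{-a/s})$. Dominated convergence gives \eqref{eq:weak}, down to the initial time. This proves (1) and (2).

\textbf{Step 5: Smoothness and positivity.}
If all moments are finite, Step 3 shows that $f$ is locally bounded on $(0,\infty)$ with values in $\cS$. The map $Q:\cS\times\cS\to\cS$ is continuous, so the equation gives $f\in C^\infty((0,\infty);\cS)$.

Suppose that $f(t,\cdot)$ has a zero for some $t>0$. Then there is an open ball on which $f(t,\cdot)>0$, with a zero $v$ on its boundary. At $(t,v)$ the solution attains its minimum, so
\[
0=\partial_tf(t,v)=\iint f(v')f(w')B\dd\sigma\dd w .
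\]
However, the ball contains points $v',w'$ with $(v'-v)\perp(w'-v)$ and $0<|v'-v|<|w'-v|$. These points correspond to a collision with $0<\theta<\pi/2$, so by continuity the integral is positive. This contradiction shows that $f>0$. Thus $f$ is regular for $t>0$, and $i(f)$ is nonincreasing by Theorem \ref{thm:diss}.
\end{proof}

\appendix
\section{Optimality of the exponent $1/s$}\label{app}
For large $N$, let $f$ be the solution given by Theorem \ref{thm:ISV} for the probability density
\[
f_0=c_Ne^{-|v|^2}(2+\cos Nv_1).
\]
These data satisfy the hypotheses of Theorem \ref{thm:decay}(2) uniformly in $N$. All constants below are independent of $N$.

At a maximum point of $f(t,\cdot)$, the identity \eqref{eq:cancel} gives
\[
q(f)\le c_b(f*|\cdot|^\gamma)f\lesssim(1+\norm f_\infty)\norm f_\infty .
\]
Hence $\norm{f(t)}_\infty\le C$ on a fixed time interval.

Let $\varphi=e^{-|v|^2}\cos Nv_1$, so that $\int f_0\varphi\ge2c_3>0$. We estimate $\A\varphi$ by Taylor's formula for $\theta\le(Nr)^{-1}$, and by $|\varphi|\le1$ for larger angles. This gives $|\A\varphi|\lesssim N^{2s}r^{\gamma+2s}$. Since $f$ is bounded and $-1<\gamma+2s<0$, it follows that $|\frac{\mathrm d}{\mathrm dt}\int f\varphi|\lesssim N^{2s}$. Therefore $\int f(t_N)\varphi\ge c_3$ at time $t_N=cN^{-2s}$, if $c$ is small.

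On the other hand, an integration by parts gives
\[
\Big|\int f\varphi\Big|\lesssim N^{-1}\big(1+\norm{\nabla f}_{L^1}\big)\le N^{-1}\big(1+i(f)^{1/2}\big).
\]
We conclude that $i(f(t_N))\gtrsim N^2\approx t_N^{-1/s}$.

\end{document}
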